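\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calg}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Dispersion for Charge Transfer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the $L^1\cap L^2\to L^2+L^\infty$ decay estimate of Rodnianski, Schlag and Soffer for charge transfer Hamiltonians. The interaction between the potentials is controlled by local conservation of mass, with no decomposition in position or momentum.
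\end{abstract}

\section{Introduction}

We consider a quantum particle in $\R^n$, $n\ge3$, in the field of several centers moving with distinct constant velocities. Its evolution $U(t)$ is generated by the charge transfer Hamiltonian
\[
H(t)=H_0+\sum_{j=1}^m V_j(x-tv_j),\qquad H_0=-\tfrac12\Delta .
\]
The free group maps $L^1$ to $L^\infty$ with norm $C|t|^{-n/2}$. Journ\'e, Soffer, Sogge~\cite{JSS} and Yajima~\cite{Ya1} extended this bound to the continuous subspace of a Schr\"odinger operator with one stationary potential. For several moving potentials, asymptotic completeness was studied by Yajima~\cite{Ya2}, Hagedorn~\cite{Ha} and Graf~\cite{Gr}. The main theorem of Rodnianski, Schlag and Soffer~\cite[Theorem~2.7]{RSS} gives the rate of decay,
\begin{equation}\label{eq:intro}
\|U(t)\psi_0\|_{L^2+L^\infty}\les\la t\ra^{-n/2}\|\psi_0\|_{L^1\cap L^2},\qquad t\ge0,
\end{equation}
for solutions whose components along the traveling bound states tend to zero.

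The proof in~\cite{RSS} divides space into $m+1$ channels and applies Duhamel's formula twice in each. Low momenta are then handled by commutator estimates, and high momenta by Kato's smoothing estimate. Cai~\cite{Ca} developed this method to obtain an $L^1\to L^\infty$ bound. Chen~\cite{Ch} adapted it to Strichartz estimates, which Deng, Soffer and Yao~\cite{DSY} derived from the decay estimates themselves. In one dimension there is a different theory, due to Chen and Moutinho~\cite{CM}. Closest to our setup is Perelman's work~\cite{Pe} on solitons that are well separated in position or velocity. Building on~\cite{Ha}, she estimates weighted norms around the centers from an iterated Duhamel formula, and then deduces global decay from the free evolution.

Below we prove \eqref{eq:intro} for all $n\ge3$ and all $m$, from the same one-potential estimate that is assumed in~\cite{RSS}. The proof uses no channels, momentum cutoffs or smoothing estimates, and Duhamel's formula is never iterated. It needs no derivatives of the potentials, and decay like $\la x\ra^{-n-\varepsilon}$ is enough.

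The difficulty is to show that, for fixed $A$ and large $t$, little of the wave emitted by one center during $[t-A,t]$ is near another center at time $t$. Estimating each emission time separately does not work: by Galilei invariance, the $L^2$ operator norm of $\la x-y\ra^{-1}e^{-irH_0}\la x\ra^{-1}$ is independent of $y$ when $r\ne0$. Instead we pair the whole Duhamel integral with one test function. It then suffices to know that a \emph{single} solution starting near the origin spends little time near a distant point~$y$. This is Lemma~\ref{lem:flux}, which takes a few lines to prove.

Several ideas are borrowed. From~\cite{RSS} we take the comparison with the one-potential flow near each center, the integration of the bound state coefficients from infinity, the splitting of time at $A$ and $t-A$, and the principle that fast particles leave bounded sets quickly. The reduction to weighted norms is as in~\cite{Pe}. The two tools behind Lemma~\ref{lem:flux} are classical: the Galilei operator $x-tp$, and a bounded monotone weight in the manner of Kato~\cite{Ka}. Our contribution is the observation that this lemma, applied by duality, closes the estimate. The $L^\infty$ and matrix extensions in~\cite{RSS} are separate results and are not treated here.

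\section{Charge transfer model}

We write $\la x\ra=(1+|x|^2)^{1/2}$, $p=-i\nabla$, $(f,g)=\int f\bar g\,dx$, and
\[
\|f\|_{1\cap2}=\|f\|_1+\|f\|_2,\qquad
\|f\|_{2+\infty}=\inf_{f=g+h}\big(\|g\|_2+\|h\|_\infty\big).
\]
Implicit constants depend only on $n$, the exponent $\beta$ below, the potentials and the velocities.

\begin{defi}\label{def:model}
Let $n\ge3$ and let $v_1,\dots,v_m\in\R^n$ be distinct. The equation
\begin{equation}\label{eq:model}
i\partial_t\psi=H_0\psi+\sum_{j=1}^mV_j(x-tv_j)\psi,\qquad\psi(0)=\psi_0,
\end{equation}
is called a \emph{charge transfer model} if, for each $j$,
\begin{enumerate}
\item $V_j$ is real and $|V_j(x)|\le C\la x\ra^{-\beta}$ for some $\beta>n$;
\item zero is neither an eigenvalue nor a resonance of $H_j=H_0+V_j$, and the projection $P_c(H_j)$ onto the continuous subspace satisfies
\begin{equation}\label{eq:one}
\|e^{-itH_j}P_c(H_j)f\|_{2+\infty}\les\la t\ra^{-n/2}\|f\|_{1\cap2}.
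\end{equation}
\end{enumerate}
\end{defi}

\begin{remark}
Condition 1 includes the compactly supported and rapidly decaying potentials of~\cite{RSS}. The bound \eqref{eq:one} concerns one stationary potential. It follows from unitarity and the $L^1\to L^\infty$ estimate of~\cite{JSS,Ya1}, which is a standing hypothesis of~\cite{RSS} (see Remark~2.2 there). For $n=3$ it is a consequence of the other assumptions, by Goldberg and Schlag~\cite{GS}. Remark~\ref{rem:local} shows that local decay can be used in its place.
\end{remark}

Under condition 1, $H_j$ has finitely many negative eigenvalues, counted with multiplicity, and no positive ones \cite[Theorems XIII.12 and XIII.58]{RS}. Thus $P_b(H_j)=1-P_c(H_j)$ projects onto the span of finitely many eigenfunctions $u$ with eigenvalues $\lambda<0$. Each of them satisfies
\begin{equation}\label{eq:eig}
\la x\ra^\beta u\in L^2 .
\end{equation}
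Indeed, $u=-(H_0-\lambda)^{-1}V_ju$ is the convolution of $V_ju\in\la x\ra^{-\beta}L^2$ with an integrable, exponentially decaying kernel. So \eqref{eq:eig} follows from Young's inequality and
\begin{equation}\label{eq:peetre}
\la x+y\ra\le2\la x\ra\la y\ra .
\end{equation}

The potential in \eqref{eq:model} is real, bounded, and strongly continuous in $t$ as an operator on $L^2$. Hence the propagator $U(t)$ is unitary and Duhamel's formula holds in $L^2$. The Galilei transforms
\[
(\calg_v(t)f)(x)=e^{-i|v|^2t/2-ix\cdot v}f(x+tv)
\]
preserve every $L^q$ norm. If $\psi$ solves \eqref{eq:model}, then $\calg_v(t)\psi(t)$ solves the same equation with velocities $v_j-v$. The following condition is that of \cite[Definition~2.4]{RSS}.

\begin{defi}\label{def:orth}
A function $\psi_0\in L^2$ is \emph{asymptotically orthogonal to the bound states} if
\[
\lim_{t\to+\infty}\|P_b(H_j)\calg_{v_j}(t)U(t)\psi_0\|_2=0,\qquad j=1,\dots,m .
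\]
\end{defi}

\begin{theorem}[Rodnianski, Schlag, Soffer]\label{thm:main}
For every charge transfer model there is a constant $C$ such that
\[
\|U(t)\psi_0\|_{2+\infty}\le C\la t\ra^{-n/2}\|\psi_0\|_{1\cap2},\qquad t\ge0,
\]
whenever $\psi_0\in L^1\cap L^2$ is asymptotically orthogonal to the bound states.
\end{theorem}

\section{Proof of the decay estimate}

Let $\psi(t)=U(t)\psi_0$ be as in the theorem, with $\|\psi_0\|_{1\cap2}=1$. Put
\[
w(x)=\la x\ra^{-\beta/2},\qquad
\mu(t)=\max_{1\le j\le m}\|w(\cdot-tv_j)\psi(t)\|_2 .
\]
By unitarity $\mu\le1$. Since $w\in L^2\cap L^\infty$ and $|V_j|\les w^2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|wf\|_2\les\|f\|_{2+\infty},\qquad\|V_jf\|_{1\cap2}\les\|wf\|_2 .
\end{equation}
Note also that $w\le\la x\ra^{-1}$.

The main task is to prove that $\mu$ decays. To estimate the $j$th term in $\mu$ we pass to the rest frame of the $j$th center. Write $H=H_j$, $P_b=P_b(H_j)$, $P_c=P_c(H_j)$, and
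\[
\phi(t)=\calg_{v_j}(t)\psi(t),\qquad z_k=v_k-v_j,\qquad
W(t,x)=\sum_{k\ne j}V_k(x-tz_k).
\]
Then $z_k\neq0$ for $k\ne j$, the term in question is $\|w\phi(t)\|_2$, and
\begin{equation}\label{eq:duhamel}
\phi(t)=e^{-itH}\phi(0)-i\int_0^te^{-i(t-s)H}W(s)\phi(s)\,ds .
\end{equation}
From $|\phi(s,x)|=|\psi(s,x+sv_j)|$ and \eqref{eq:holder} we have
\begin{equation}\label{eq:source}
\|w(\cdot-sz_k)\phi(s)\|_2\le\mu(s),\qquad\|W(s)\phi(s)\|_{1\cap2}\les\mu(s).
\end{equation}

\subsection{Bound states}

\begin{prop}\label{prop:bound}
For $t\ge0$ one has $\|P_b\phi(t)\|_2\les\la t\ra^{-n/2}$.
\end{prop}

\begin{proof}
Let $Hu=\lambda u$ with $\|u\|_2=1$. Pairing \eqref{eq:duhamel} with $u$ gives
\[
e^{i\lambda t}(\phi(t),u)=(\phi(0),u)-i\int_0^te^{i\lambda s}(\phi(s),W(s)u)\,ds .
\]
The left side tends to zero as $t\to+\infty$, by Definition~\ref{def:orth}. By \eqref{eq:peetre} we have $|W(s,x)|\les\la s\ra^{-\beta}\la x\ra^\beta$. Therefore, using $\|\phi(s)\|_2\le1$ and \eqref{eq:eig},
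\[
|(\phi(t),u)|\le\int_t^\infty\|W(s)u\|_2\,ds\les\la t\ra^{1-\beta}\le\la t\ra^{-n/2}.
\]
Now sum over an orthonormal basis of the range of $P_b$ consisting of eigenfunctions.
\end{proof}

\subsection{Time spent near a distant point}

A classical particle that travels from the origin to $y$ within time $A$ has speed at least $|y|/A$, so it stays near $y$ for a time $O(A/|y|)$. Inequality \eqref{eq:free} below is the quantum version of this fact.

\begin{lemma}\label{lem:flux}
For all $A\ge1$, all $y\in\R^n\setminus\{0\}$ and either sign,
\[
\int_0^A\|\la x-y\ra^{-1}e^{\pm irH}f\|_2\,dr\les A^2|y|^{-1/2}\|\la x\ra f\|_2 .
\]
\end{lemma}

\begin{proof}
Complex conjugation exchanges the signs, so we take the minus sign. We first show that
\begin{equation}\label{eq:free}
\int_0^A\|\la x-y\ra^{-1}e^{-irH_0}f\|_2^2\,dr\le\frac{5A}{|y|}\,\|\la x\ra f\|_2^2 .
\end{equation}
By density, homogeneity and rotation, we may assume that $f$ is Schwartz, $\|\la x\ra f\|_2=1$, and $y=(R,0,\dots,0)$ with $R>0$. Set
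\[
h(r)=e^{-irH_0}f,\qquad a(x_1)=\arctan(x_1-R),\qquad N(r)=\int a\,|h(r)|^2\,dx .
\]
Then $a'=\la x_1-R\ra^{-2}\ge\la x-y\ra^{-2}$. The continuity equation $\partial_r|h|^2=-\operatorname{div}\operatorname{Re}(\bar h\,ph)$ gives
\[
N'(r)=\operatorname{Re}(p_1h,a'h).
\]
Taking Fourier transforms shows that $(x_1-rp_1)h=e^{-irH_0}(x_1f)$, that is,
\[
Rh=rp_1h+e^{-irH_0}(x_1f)-(x_1-R)h .
\]
Pair this identity with $a'h$ and take real parts. Since $a'\le1$ and $|x_1-R|\,a'\le\frac12$,
\[
R\int a'|h(r)|^2\,dx\le rN'(r)+1+\tfrac12 .
\]
As $|N|\le\pi/2$, we have $\int_0^ArN'(r)\,dr=\int_0^A(N(A)-N(r))\,dr\le\pi A$. Integrating over $[0,A]$ proves \eqref{eq:free}, because $\pi+\frac32<5$.

To include the potential, write
\[
e^{-irH}f=e^{-irH_0}f-i\int_0^re^{-i(r-\tau)H_0}f_\tau\,d\tau,\qquad f_\tau=V_je^{-i\tau H}f,
\]
and note that $\|\la x\ra f_\tau\|_2\le\|\la x\ra V_j\|_\infty\|f\|_2$. Apply \eqref{eq:free} and the Cauchy--Schwarz inequality in time to $f$ and to each $f_\tau$. By Fubini's theorem, the integral in the lemma is at most
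\[
\sqrt5\,A|y|^{-1/2}\Big(\|\la x\ra f\|_2+\int_0^A\|\la x\ra f_\tau\|_2\,d\tau\Big)
\les A^2|y|^{-1/2}\|\la x\ra f\|_2 .\qedhere
\]
\end{proof}

\subsection{Decay near the centers}

\begin{prop}\label{prop:local}
For $t\ge0$ one has $\mu(t)\les\la t\ra^{-n/2}$.
\end{prop}

\begin{proof}
Set $M(t)=\sup_{0\le s\le t}\la s\ra^{n/2}\mu(s)$, so that $M(t)\le\la t\ra^{n/2}<\infty$. Let $A\ge2$ and $t\ge A^7$; in particular $t\ge2A$. No implicit constant below depends on $A$. By \eqref{eq:duhamel},
\[
w\phi(t)=wP_b\phi(t)+we^{-itH}P_c\phi(0)-i(J_1+J_2+J_3),
\]
where $J_1,J_2,J_3$ are the integrals of
\[
w\,e^{-i(t-s)H}P_cW(s)\phi(s)
\]
over $s\in[0,A]$, $[A,t-A]$ and $[t-A,t]$, respectively. The first two terms have $L^2$ norm $\les\la t\ra^{-n/2}$, by Proposition~\ref{prop:bound}, \eqref{eq:one} and \eqref{eq:holder}.

By \eqref{eq:one}, \eqref{eq:holder} and \eqref{eq:source}, the integrand has $L^2$ norm $\les\la t-s\ra^{-n/2}\mu(s)$. Since $\mu\le1$ and $n\ge3$, this gives
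\begin{align*}
\|J_1\|_2&\les A\la t\ra^{-n/2},\\
\|J_2\|_2&\les M(t)\int_A^{t-A}\la t-s\ra^{-n/2}\la s\ra^{-n/2}\,ds
\les A^{-1/2}M(t)\la t\ra^{-n/2}.
\end{align*}

We estimate $J_3$ by duality. Let $\|g\|_2=1$ and $f=P_c(wg)=wg-P_b(wg)$. Then $\|\la x\ra f\|_2\les1$, by $w\le\la x\ra^{-1}$ and \eqref{eq:eig}. Substituting $s=t-r$,
\[
(J_3,g)=\int_0^A\big(W(t-r)\phi(t-r),\,e^{irH}f\big)\,dr .
\]
For $0\le r\le A$, the bound $|V_k|\les w\la x\ra^{-1}$ and \eqref{eq:peetre} give
\[
|V_k(x-(t-r)z_k)|\les A\,w(x-(t-r)z_k)\,\la x-tz_k\ra^{-1}.
\]
We now use the Cauchy--Schwarz inequality in $x$, then \eqref{eq:source}, and then Lemma~\ref{lem:flux} with $y=tz_k$:
\begin{align*}
|(J_3,g)|&\les A\sup_{t-A\le s\le t}\mu(s)\,\sum_{k\ne j}\int_0^A\|\la x-tz_k\ra^{-1}e^{irH}f\|_2\,dr\\
&\les A^3t^{-1/2}M(t)\la t\ra^{-n/2}.
\end{align*}
Since $t\ge A^7$, it follows that $\|J_3\|_2\les A^{-1/2}M(t)\la t\ra^{-n/2}$.

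Adding these bounds and taking the maximum over $j$, we obtain
\[
\la t\ra^{n/2}\mu(t)\le C_1A+C_1A^{-1/2}M(t),\qquad t\ge A^7,
\]
with $C_1$ independent of $A$, $t$ and $\psi_0$. Fix $A=\max(2,4C_1^2)$. Using $\mu\le1$ on $[0,A^7]$, we find for every $T\geq 0$ that
\[
M(T)\le\la A^7\ra^{n/2}+C_1A+\tfrac12M(T).
\]
As $M(T)$ is finite, it is bounded independently of $T$ and $\psi_0$.
\end{proof}

\subsection{From local to global decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The explicit kernel and unitarity of the free group give $\|e^{-itH_0}f\|_{2+\infty}\les\la t\ra^{-n/2}\|f\|_{1\cap2}$. Apply this bound in
\[
\psi(t)=e^{-itH_0}\psi_0-i\sum_{j=1}^m\int_0^te^{-i(t-s)H_0}V_j(\cdot-sv_j)\psi(s)\,ds .
\]
By \eqref{eq:holder} and Proposition~\ref{prop:local},
\[
\|\psi(t)\|_{2+\infty}\les\la t\ra^{-n/2}+\int_0^t\la t-s\ra^{-n/2}\la s\ra^{-n/2}\,ds\les\la t\ra^{-n/2}.\qedhere
\]
\end{proof}

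\begin{remark}\label{rem:local}
The theorem remains true if \eqref{eq:one} is replaced by the local decay estimate
\begin{equation}\label{eq:JK}
\|we^{-itH_j}P_c(H_j)w\|_{L^2\to L^2}\les\la t\ra^{-n/2}.
\end{equation}
When zero is neither an eigenvalue nor a resonance and $\beta$ is large enough in terms of $n$, this estimate holds without any smoothness of $V_j$; see Jensen and Kato~\cite{JK} and Jensen~\cite{J}.

Indeed, we used \eqref{eq:one} only in the form $\|we^{-itH}P_cf\|_2\les\la t\ra^{-n/2}\|f\|_{1\cap2}$. As in an argument of Ginibre (see \cite[Section~2]{Sch}), this follows from \eqref{eq:JK}, \eqref{eq:holder} and the free estimate, by writing
\[
we^{-itH}P_cf=wP_ce^{-itH_0}f-i\int_0^t\big(we^{-i(t-s)H}P_cw\big)\frac{V_j}{w^2}\,we^{-isH_0}f\,ds .
\]
For the first term, note that $wP_c$ is bounded from $L^2+L^\infty$ to $L^2$, since the eigenfunctions lie in $L^1\cap L^2$ by \eqref{eq:eig}.
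\end{remark}

\end{document}
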